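\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\fu}{\mathop{\mathrm{FU}}}
\newcommand{\homr}{\mathfrak{hom}}
\newcommand{\parr}{\mathfrak{par}}
\newcommand{\homh}{\mathfrak{hom}_H}
\newcommand{\parh}{\mathfrak{par}_H}
\newcommand{\fin}{[\omega]^{<\omega}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Cardinal invariants of Hindman's theorem]{The cardinal invariants of Hindman's theorem can differ from those of Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compare the cardinal invariants $\homh$ and $\parh$ of Hindman's theorem with their counterparts $\homr$ and $\parr$ for Ramsey's theorem. We construct a model in which $\homr=\mathfrak d=\mathfrak u=\omega_1$ and $\homh=\omega_2$, and we prove that $\parh=\omega_1$ in the iterated Mathias model, where $\parr=\omega_2$. Hence each of the equalities $\homh=\homr$ and $\parh=\parr$ is independent of $\zfc$.
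\end{abstract}

\maketitle

\section{Introduction}

An infinite partition theorem gives rise to two cardinal invariants. One counts the solutions needed to solve every instance, and the other counts the instances needed to rule out a common solution. This paper concerns the two invariants of Hindman's theorem. A \emph{block sequence} is a family $X=\{x_n\mid n<\omega\}$ of nonempty finite subsets of $\omega$ with $\max(x_n)<\min(x_{n+1})$, and $\fu(X)$ is the set of unions of nonempty finite subfamilies of $X$. Hindman's theorem~\cite{hindman} says that every colouring $c:\fin\to2$ has a \emph{homogeneous} block sequence, that is, one for which $c$ is constant on $\fu(X)$. We call $X$ \emph{almost homogeneous} if it becomes homogeneous after finitely many blocks are removed.

\begin{defin}
The cardinal $\homh$ is the least size of a family of block sequences containing a homogeneous one for every colouring $c:\fin\to2$. The cardinal $\parh$ is the least size of a family of such colourings for which no block sequence is almost homogeneous simultaneously.\footnote{Our results are unaffected if one allows any finite number of colours, or uses finite sums of integers in place of finite unions.}
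\end{defin}

The same definitions for Ramsey's theorem give the cardinals $\homr$ and $\parr$. These are well understood: $\homr=\max\{\mathfrak d,\mathfrak r_\sigma\}$ and $\parr=\min\{\mathfrak b,\mathfrak s\}$, for every finite exponent greater than one~\cite[Section 3]{handbook}. Blass pointed out in~\cite[Section 6]{simple} that Hindman's theorem yields invariants of the same kind, and our notation is that of~\cite{handbook}. It is folklore\footnote{Colour $x$ according to whether $\min(x)\in A$, or by the parity of the number of pairs $a<b$ of consecutive elements of $x$ with $b\leq f(a)$.} that $\homh\geq\max\{\mathfrak d,\mathfrak r\}$ and $\parh\leq\parr$. As far as we know, it has remained open whether either of the two cardinals can differ from its Ramsey counterpart.

The question matters for the theory of union ultrafilters. Fern\'andez-Bret\'on and Hru\v s\'ak~\cite{fh} proved that $\homh=\omega_1$ in the iterated Sacks model, and that the parametrized diamond principle $\diamondsuit(\homh)$ produces a stable ordered-union ultrafilter. Thus $\homh$ governs the construction of these ultrafilters in canonical models, and one would like to know whether it is really a new cardinal. Raghavan and Stepr\=ans~\cite{rs} obtained a model with many selective ultrafilters and no stable ordered-union ultrafilter. Each step of their iteration destroys one given ultrafilter, whereas to increase $\homh$ one needs a single colouring that defeats all old block sequences. On the dual side, Brendle and Garc\'{\i}a \'Avila~\cite{bga} studied the distributivity number $\mathfrak h_{\mathrm{FIN}}$ of block sequences under almost condensation, which is a lower bound for $\parh$. This number is $\omega_1$ in the Mathias model, by their work together with a theorem of Shelah and Spinas~\cite{ss}, but that does not determine $\parh$.

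We settle both halves of the question. Theorem~\ref{mainhom} gives a model of
\begin{equation*}
\homr=\mathfrak d=\mathfrak u=\omega_1<\homh=\omega_2,
\end{equation*}
and Theorem~\ref{mainpar} shows that the iterated Mathias model satisfies
\begin{equation*}
\parh=\omega_1<\parr=\mathfrak h=\omega_2.
\end{equation*}
The first model also separates the reaping number of $\wp(\mathbb Q)/\mathsf{scattered}$ from its known lower bound $\max\{\mathfrak d,\mathfrak r\}$ (see~\cite{cancino} for this invariant).

In Section 2 we define a proper $\omega^\omega$-bounding forcing notion that preserves selective ultrafilters and splits every ground model set of rationals without isolated points, and we iterate it. In Section 3 we prove a preservation theorem for iterated Mathias forcing, concerning the sets that contain no infinite coset, and use it to compute $\parh$.

\section{Crowded sets, a proper forcing notion, and a model of $\homr<\homh$}

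In this section we identify $\fin$ with $\omega$ through binary expansions. A \emph{$j$-cell} is a residue class modulo $2^j$. The cells generate a topology in which $\omega$ is a copy of the rationals, dense in the compact space $\mathbb Z_2$ of $2$-adic integers. A set is \emph{crowded} if it is nonempty and has no isolated points, and \emph{scattered} if it has no crowded subset. Finite unions of scattered sets are scattered. If $X$ is a block sequence then $\fu(X)$ is crowded, because $x\cup x_n$ converges to $x$. So it will be enough to add a colouring $c\in2^\omega$ that is constant on no old crowded set.

To preserve a selective ultrafilter, we have to make $c$ constant on many convergent sequences, and a fusion will do this near every point. We avoid deciding $c$ on a crowded set by tying the terms of such a sequence into one equivalence class whose colour remains undecided.\footnote{Conditions that identify coordinates through an equivalence relation go back to Shelah~\cite{shelahiu}. Requiring all patterns on a few coordinates to remain possible is a familiar kind of norm in creature forcing, and a version of it is used in~\cite{rs}.}

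\begin{defin}
An equivalence relation $E$ on $\omega$ is \textbf{tame} if all its classes are scattered and, for each $j$, all but finitely many of its classes lie within a single $j$-cell. We write $R(E)$ for the set of least elements of the classes, and $[E]$ for the set of $c\in2^\omega$ that are constant on each class. Given another relation $E'$, we let $\Delta(E,E')$ be the set of $v\in R(E)$ whose $E$-class is not an $E'$-class.
\end{defin}

Clearly $\Delta(E,E'')\subseteq\Delta(E,E')\cup\Delta(E',E'')$. If $E\subseteq E'$, then $R(E')\subseteq R(E)$, and
\begin{equation}\label{agree}
\text{if $c\in[E]$ agrees on $\Delta(E,E')$ with a member of $[E']$, then $c\in[E']$.}
\end{equation}

A \emph{pattern} is a partial function $\sigma$ from $\omega$ to $2$. It is \emph{on} $Y$ if $\dom(\sigma)\subseteq Y$, and it is a \emph{$k$-pattern} if $|\dom(\sigma)|\leq k$. We put $[\sigma]=\{c\in2^\omega\mid\sigma\subseteq c\}$. A set $C\subseteq2^\omega$ \emph{realizes} $\sigma$ if it meets $[\sigma]$, and $\sigma$ is \emph{consistent with} $E$ if $[E]$ realizes it. A \emph{node} of $C$ is an $s\in2^{<\omega}$ realized by $C$; as usual its length $|s|$ is also its domain. A \emph{weight} is a function $w:\omega\to(0,\infty)$ that tends to $0$, and $w(Y)=\sum_{n\in Y}w(n)$.

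\begin{defin}
Let $E$ be tame and let $C\subseteq[E]$ be closed and nonempty. A node $s$ of $C$ is \textbf{$k$-free} if $C\cap[s]$ realizes every $k$-pattern on $R(E)\setminus|s|$. It is \textbf{$w$-free} if $C\cap[s]$ realizes every pattern $\sigma$ on $R(E)\setminus|s|$ with $w(\dom(\sigma))\leq1$.

The forcing $\mathbb P$ consists of the triples $p=(C_p,E_p,w_p)$, with $C_p,E_p$ as above and $w_p$ a weight, such that every $c\in C_p$ has infinitely many $w_p$-free initial segments. We put $q\leq p$ if
\begin{equation*}
C_q\subseteq C_p,\qquad w_q\geq^*w_p,\qquad w_p(\Delta(E_p,E_q))<\infty.
\end{equation*}
\end{defin}

This is a preorder, and $(2^\omega,=,w)$ is a condition for any weight $w$. The last clause of the order will let us copy the identifications made by one extension of $p$ into the other parts of $p$. We use the following remarks freely.
\begin{itemize}
\item Increasing the weight of a condition, or intersecting $C_p$ with a clopen set that meets it, gives a stronger condition.
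\item For each $k$, every sufficiently long $w$-free node is $k$-free.
\item By compactness, for each $L$ there is an $L'$ such that every $c\in C_p$ has a $w_p$-free initial segment with length in $[L,L')$.
\item If $(C^i,E,w)$, $i<n$, are conditions, then so is $(\bigcup_iC^i,E,w)$, and the given conditions are predense below it. Indeed, if $r$ extends the union, then one of the closed sets $C^i$ contains a nonempty relatively clopen subset of $C_r$.
\end{itemize}

The next two lemmas are our ways of producing conditions.

\begin{lem}\label{weights}
Let $E$ be tame and let $C\subseteq[E]$ be closed and nonempty. Suppose that, for each $j$, every $c\in C$ has a $j$-free initial segment of length at least $j$. Then there is a weight $w$ with $(C,E,w)\in\mathbb P$, and $w$ can be chosen to eventually dominate countably many given weights.
\end{lem}

\begin{proof}
By compactness, choose $0=L_0<L_1<\cdots$ so that every $c\in C$ has a $(j+1)$-free initial segment with length in $[L_j,L_{j+1})$. Call such a node a $j$-node. Let $w$ be $1$ below $L_1$ and $1/(j+1)$ on $[L_{j+1},L_{j+2})$. We show that every $j$-node $s_j$ is $w$-free.

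Let $\sigma$ be a pattern on $R(E)\setminus|s_j|$ of weight at most $1$, and suppose that $s_i$ is an $i$-node compatible with $\sigma$. There are at most $i+1$ points of $\dom(\sigma)$ below $L_{i+2}$, so some $c\in C$ extends $s_i\cup\sigma\rest L_{i+2}$. An $(i+1)$-node $s_{i+1}\subseteq c$ extends $s_i$ and is compatible with $\sigma$. In the end $\bigcup_{i\geq j}s_i$ belongs to $C$ and extends $\sigma$.

Finally, any countably many weights are eventually dominated by one weight, and we are free to increase $w$.
\end{proof}

\begin{lem}\label{merge}
Let $p=(C,E,w)\in\mathbb P$ and let $E'\supseteq E$ be tame, with $w(\Delta(E,E'))<\infty$ and $C\cap[E']\neq\varnothing$. Then $p[E']=(C\cap[E'],E',2w)$ is a condition extending $p$.
\end{lem}

\begin{proof}
Write $\Delta=\Delta(E,E')$. Let $c\in C\cap[E']$, and let $s\subseteq c$ be $w$-free for $p$ and so long that $w(\Delta\setminus|s|)\leq1/2$. Let $\sigma$ be a pattern on $R(E')\setminus|s|$ with $w(\dom(\sigma))\leq1/2$. Recolouring the $E'$-classes of the points of $\dom(\sigma)$ turns $c$ into some $c^*\in[E']$ extending $s\cup\sigma$. There is a $c'\in C\cap[s]$ that agrees with $c^*$ on $(\Delta\cup\dom(\sigma))\setminus|s|$. Then $c'\supseteq\sigma$, and $c'\in[E']$ by \eqref{agree}. So $s$ is $2w$-free for $p[E']$.
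\end{proof}

We now set up the relations used in fusion arguments.

\begin{defin}
Let $p,q\in\mathbb P$ and $k,L<\omega$.
\begin{itemize}
\item A tame relation $E\supseteq E_p$ is \textbf{$L$-close} to $p$ if $\Delta(E_p,E)$ is disjoint from $L$ and has $w_p$-weight less than $2^{-L}$, and every $E$-class that is not an $E_p$-class lies within an $L$-cell.
\item We write $q\leq_Lp$ if $q\leq p$, $w_q\geq w_p$ everywhere, and $E_q$ is $L$-close to $p$.
\item $q$ is \textbf{$k$-faithful} to $p$ if $C_q$ realizes every $k$-pattern that is realized by $C_p$ and consistent with $E_q$.
\item $q$ is \textbf{covered} by $\mathcal D\subseteq\mathbb P$ if $C_q$ is a finite union of sets $C^i$ with $(C^i,E_q,w_q)\in\mathcal D$.
\end{itemize}
\end{defin}

If $q\leq_Lp$, then for all sufficiently large $L'$, $r\leq_{L'}q$ implies $r\leq_Lp$. Also, $k$-faithfulness is transitive along conditions whose equivalence relations increase.

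\begin{lem}\label{faithful}
Given $p$ and $k$, the following holds for all sufficiently large $L$. If $E$ is $L$-close to $p$, then $p[E]$ is a condition, $p[E]\leq_Lp$, and $p[E]$ is $k$-faithful to $p$.
\end{lem}

\begin{proof}
Take $L_0$ with $k\cdot w_p(n)\leq1/2$ for $n\geq L_0$. Let $L\geq1$ be so large that every $c\in C_p$ has a $w_p$-free initial segment with length in $[L_0,L]$. Let $\sigma$ be a $k$-pattern extended by $c\in C_p$ and by $c^*\in[E]$, and let $s\subseteq c$ be such an initial segment. Let $Y$ consist of the least elements of the $E_p$-classes that meet $\dom(\sigma)$. There is a $c'\in C_p\cap[s]$ that agrees with $c^*$ on $\Delta(E_p,E)\cup(Y\setminus|s|)$, because this set is disjoint from $|s|$ and has weight at most $1$.

By \eqref{agree}, $c'\in[E]$. On the $E_p$-class of any $v\in Y$, the function $c'$ agrees with $c$ if $v<|s|$, and with $c^*$ otherwise. So $c'\supseteq\sigma$. The case $\sigma=\varnothing$ shows that Lemma~\ref{merge} applies.
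\end{proof}

\begin{lem}\label{normalize}
If $q\leq p$ and $L<\omega$, then there is a $q'\leq q$ with $q'\leq_Lp$.
\end{lem}

\begin{proof}
Choose $l\geq L$ so that $w_p(\Delta(E_p,E_q)\setminus l)<2^{-L}$ and every $E_p$-class disjoint from $l$ lies within an $L$-cell. Obtain $E$ from $E_p$ by merging the classes of $v,v'\in R(E_p)\setminus l$ whenever $v,v'$ are $E_q$-equivalent and lie in the same $L$-cell. Then $C_q\subseteq[E]$, we have $\Delta(E_p,E)\subseteq\Delta(E_p,E_q)\setminus l$, and each new class lies within an $L$-cell.

Let $s$ be a $2$-free node of $q$, with $|s|\geq l$ so large that every $E_q$-class disjoint from $|s|$ lies within an $L$-cell. Let $Y$ be such a class. If $a\in Y$ and $b\notin Y$, then $2$-freeness gives a $c\in C_q\subseteq[E_p]$ with $c(a)\neq c(b)$. Hence $Y$ is a union of $E_p$-classes, and therefore it is an $E$-class. The union of the remaining $E_q$-classes is scattered, and it consists of at most $l+|s|\cdot2^L$ many $E$-classes.

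So $E$ is tame, and $E$ and $E_q$ have the same classes with finitely many exceptions on each side. Thus $q'=(C_q,E,\max\{w_p,w_q\})$ is as required.
\end{proof}

The following lemma is the heart of the construction.

\begin{lem}\label{cover}
Let $\mathcal D\subseteq\mathbb P$ be dense open. For all $k$, $p$ and $L$, there is a $q\leq_Lp$ that is covered by $\mathcal D$ and $k$-faithful to $p$.
\end{lem}

\begin{proof}
We use induction on $k$. The case $k=0$ follows from Lemma~\ref{normalize}. Assume the statement for $k$, and let $p$ and $L$ be given. We may suppose that $L$ is large enough for Lemma~\ref{faithful}, applied to $p$ and $k+1$.

Choose $r_0=(C^0,E,w)\in\mathcal D$ with $r_0\leq_Lp$. By strengthening it, arrange that $w\geq2w_p$ and that $C^0\subseteq[s]$ for some $(k+1)$-free node $s$ of $r_0$. Let $v_1,\ldots,v_n$ list those $v<|s|$ for which some $c\in C_p\cap[E]$ has $c(v)\neq s(v)$. For $1\leq i\leq n$, put
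\begin{equation*}
C^i=\{c\in C_p\cap[E]\mid c(v_i)\neq s(v_i)\},\qquad r_i=(C^i,E,w).
\end{equation*}
These are conditions, and $r_i\leq_Lp$.

Let $\sigma$ be a $(k+1)$-pattern realized by $C_p$ and consistent with $E$. We claim that either
\begin{enumerate}
\item[(a)] $C^0$ realizes $\sigma$, or
\item[(b)] for some $i\geq1$, $C^i$ realizes $\sigma$ and some $a\in\dom(\sigma)$ is $E$-equivalent to $v_i$.
\end{enumerate}
By Lemma~\ref{faithful}, some $c\in C_p\cap[E]$ extends $\sigma$. If $c$ disagrees with $s$ on an $E$-class that meets both $\dom(\sigma)$ and $|s|$, then (b) holds. Otherwise the $(k+1)$-freeness of $s$ gives (a).

We now modify the list $r_0,\ldots,r_n$ in $n$ rounds, keeping a common relation and a common weight. In round $i$, take a large $L'$. By the induction hypothesis, replace $r_i$ by some $r_i'\leq_{L'}r_i$ that is covered by $\mathcal D$ and $k$-faithful to $r_i$. Replace every other $r_j$ by $r_j[E_{r_i'}]$, and then raise all weights to their maximum. If $L'$ is large enough, all the conditions remain $\leq_Lp$, and by Lemma~\ref{faithful} the new $r_j$ is $(k+1)$-faithful to the old one for each $j\neq i$. A condition that was covered by $\mathcal D$ remains so: apply Lemma~\ref{merge} to those of its pieces that stay nonempty, and use that $\mathcal D$ is open.

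After the last round, let $q$ be the union of the $n+1$ conditions. Then $q\leq_Lp$, and $q$ is covered by $\mathcal D$. Let $\sigma$ be a $(k+1)$-pattern realized by $C_p$ and consistent with $E_q$. In case (a), the final version of $r_0$ realizes $\sigma$. In case (b), some $c'$ in the final version of $r_i$ extends the $k$-pattern obtained by deleting $a$ from $\sigma$. All members of $C^i$ take the value $1-s(v_i)$ at $a$, and one of them extends $\sigma$. Since $c'\in C^i$, it follows that $c'\supseteq\sigma$.
\end{proof}

\begin{lem}\label{fusion}
Given $p\in\mathbb P$ and dense open sets $\mathcal D_j$, $j<\omega$, there are conditions $p=p_0\geq p_1\geq\cdots$ with a common extension such that $p_{j+1}$ is covered by $\mathcal D_j$. Moreover, $\mathbb P$ is proper and $\omega^\omega$-bounding.
\end{lem}

\begin{proof}
Suppose that we have $p_j=(C_j,E_j,w_j)$. Choose $L_j\geq j$, greater than the previous $L_i$, so that every $c\in C_j$ has a $j$-free initial segment with length in $[j,L_j]$. Let $p_{j+1}\leq_{L_j}p_j$ be covered by $\mathcal D_j$ and $(L_j+j)$-faithful to $p_j$. Put $C=\bigcap_jC_j$ and $E=\bigcup_jE_j$. Then $C$ is a nonempty closed subset of $[E]$.

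An $E_j$-class that meets $L_j$ never changes again. So every $E$-class is an $E_j$-class for all large $j$, and in particular it is scattered. An $E$-class that is not an $E_j$-class was formed at some step $i\geq j$, so it lies within a $j$-cell. As each $E_j$ is tame, so is $E$.

Let $c\in C$, and let $s\subseteq c$ be $j$-free for $p_j$, with $j\leq|s|\leq L_j$. If $\sigma$ is a $j$-pattern on $R(E)\setminus|s|$, then $s\cup\sigma$ is an $(L_j+j)$-pattern that is realized by $C_j$ and consistent with $E$. By faithfulness every later $C_i$ realizes it, and by compactness so does $C$. Thus $s$ is $j$-free for $(C,E)$, and Lemma~\ref{weights} gives a condition $q=(C,E,w)$ with $w\geq^*w_j$ for all $j$. Since
\begin{equation*}
w_j(\Delta(E_j,E))\leq\sum_{i\geq j}w_i(\Delta(E_i,E_{i+1}))\leq\sum_{i\geq j}2^{-L_i}<\infty,
\end{equation*}
we have $q\leq p_j$ for all $j$.

A finite subset of each $\mathcal D_j$ is predense below $q$, which shows that $\mathbb P$ is $\omega^\omega$-bounding. If $p$ belongs to a countable elementary submodel $N$ and the $\mathcal D_j$ list the dense open sets in $N$, then each $p_j$ and each of these finite subsets can be chosen in $N$. Then $q$ is $N$-generic.
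\end{proof}

Next we deal with selective ultrafilters. We use the following property of a selective ultrafilter $u$, due to Grigorieff~\cite{grigorieff}: if every node of a nonempty tree $T\subseteq\omega^{<\omega}$ has its set of immediate successors in $u$, then $T$ has a branch whose range is in $u$. In other words, a recursion that allows a $u$-large set of choices for each $n_j$ can be carried out so that $\{n_j\mid j<\omega\}\in u$.

\begin{lem}\label{selective}
Every selective ultrafilter $u$ generates an ultrafilter after forcing with $\mathbb P$.
\end{lem}

\begin{proof}
Let $p\in\mathbb P$ and let $\mathring B$ name a subset of $\omega$. Apply Lemma~\ref{fusion} to the sets $\mathcal D_n$ of conditions deciding whether $n\in\mathring B$, and let $q=(C,E,w)$ be the common extension. Let $K_n$ be the union of those pieces of $p_{n+1}$ that force $n\in\mathring B$. This is a closed set. Any $r\leq q$ forces $n\in\mathring B$ if $C_r\subseteq K_n$, and forces $n\notin\mathring B$ if $C_r\cap K_n=\varnothing$. It suffices to find $r\leq q$ and $A\in u$ such that the same alternative holds for all $n\in A$.

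Say that $n$ is \emph{blocked} at $(s,j)$ if $C\cap[s]\cap[\sigma]\subseteq K_n$ for some $j$-pattern $\sigma$ on $R(E)\setminus|s|$.

\smallskip
\emph{Case 1: for some $j$ and some $j$-free node $s$, the set of $n$ blocked at $(s,j)$ is in $u$.} Choose witnesses $\sigma_n$. On a set in $u$ we can write $\sigma_n=\sigma\cup\tau_n$, where $\sigma$ is fixed, the $\tau_n$ have a fixed size $m\geq0$, and the points of $\dom(\tau_n)$ tend to infinity along $u$. For $i<m$, let $z_i\in\mathbb Z_2$ be the $u$-limit of the $i$-th point of $\dom(\tau_n)$. Since $s$ is $j$-free, there is a $w$-free node $t\supseteq s\cup\sigma$.

By selectivity, there is an $A\in u$ such that the sets $\dom(\tau_n)$, $n\in A$, are disjoint from each other and from $|t|$, their total weight is at most $1$, and their $i$-th points converge to $z_i$. Put $\tau=\bigcup_{n\in A}\tau_n$. Then $C\cap[t]\cap[\tau]\neq\varnothing$.

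For $e<2$, let $Y_e$ be the union of the $E$-classes of the points of $\tau^{-1}(e)$. By tameness, each point other than the $z_i$ has a neighbourhood that meets only finitely many of these classes. So $Y_e$ is scattered. Let $E'$ be the tame relation obtained from $E$ by making each nonempty $Y_e$ a single class. Then $\Delta(E,E')\subseteq\dom(\tau)$, and $C\cap[t]\cap[\tau]$ is a relatively clopen subset of $C\cap[E']$. By Lemma~\ref{merge},
\begin{equation*}
r=(C\cap[t]\cap[\tau],E',2w)
\end{equation*}
is a condition extending $q$. We have $C_r\subseteq K_n$ for all $n\in A$.

\smallskip
\emph{Case 2: otherwise.} Suppose that $n$ is not blocked at $(s,j)$. Then each $j$-pattern on $R(E)\setminus|s|$ is compatible with some $(j+1)$-free node $t\supsetneq s$ such that $[t]\cap K_n=\varnothing$. These patterns form a compact subset of $\{0,1,\text{undefined}\}^\omega$, and compatibility with $t$ is an open condition. So a finite set $T(s,j,n)$ of such nodes $t$ serves for all the patterns.

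We define finite sets $F_j$ of $j$-free nodes, starting with $F_0=\{\varnothing\}$. Given $F_j$, choose $n_j$ that is not blocked at $(s,j)$ for any $s\in F_j$, and let $F_{j+1}=\bigcup_{s\in F_j}T(s,j,n_j)$. The set of possible choices is in $u$, so we can arrange that $A=\{n_j\mid j<\omega\}\in u$. Let $C'$ be the closed set of those $c\in C$ that extend a member of each $F_j$. It is disjoint from every $K_{n_j}$.

Let $s\in F_j$, and let $\sigma$ be a $j$-pattern on $R(E)\setminus|s|$. Starting with $t_j=s$, we can choose $t_{i+1}\in T(t_i,i,n_i)$ compatible with $\sigma$ for every $i\geq j$. The union of the $t_i$ is in $C'$ and extends $\sigma$. Thus $C'$ is nonempty, and each $s\in F_j$ is $j$-free for $(C',E)$ and has length at least $j$. Lemma~\ref{weights} gives a condition $r=(C',E,w')\leq q$, as required.
\end{proof}

If $G$ is $\mathbb P$-generic, then $\bigcap_{p\in G}C_p$ has exactly one element, which we call the generic colouring.

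\begin{lem}\label{splits}
The generic colouring takes both values on every crowded set from the ground model.
\end{lem}

\begin{proof}
Let $S$ be crowded, let $p\in\mathbb P$, and let $s$ be a $1$-free node of $p$. The union of the $E_p$-classes that meet $|s|$ is scattered, so some $a\in S$ lies outside it. For each $e<2$, the clopen set $\{c\mid c(a)=e\}$ meets $C_p$. Hence an extension of $p$ forces the generic colouring to take the value $e$ at $a$.
\end{proof}

\begin{thm}\label{mainhom}
Assume $\ch$, and iterate $\mathbb P$ with countable support for $\omega_2$ steps. In the extension,
\begin{equation*}
\homr=\mathfrak d=\mathfrak u=\omega_1\qquad\text{and}\qquad\homh=\mathfrak c=\omega_2.
\end{equation*}
Moreover, for any $\omega_1$ crowded sets there is a colouring that is constant on none of them.
\end{thm}

\begin{proof}
We use the standard theorems on countable support iterations of proper forcing notions (see~\cite{pif} and~\cite[Chapter 6]{bj}). The iterands have size $\mathfrak c$, so cardinals are preserved, the final continuum is $\omega_2$, and any $\omega_1$ reals lie in a common intermediate model. The iterands are $\omega^\omega$-bounding, hence so is the iteration, and $\mathfrak d=\omega_1$.

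Fix a selective ultrafilter $u$ in the ground model. We check by induction that $u$ generates a selective ultrafilter at every stage. It generates an ultrafilter at successor stages by Lemma~\ref{selective}, and at limit stages by the theorem of Blass and Shelah~\cite{bs} that the preservation of a P-point passes to countable support limits of proper forcing. The generated ultrafilter is a P-point by properness and a Q-point because the extension is $\omega^\omega$-bounding. So it is selective.

In the final model, $u$ is therefore a base of size $\omega_1$ for a selective ultrafilter, and it contains a homogeneous set for every colouring of pairs. Thus $\homr=\mathfrak u=\omega_1$.

Any $\omega_1$ crowded sets lie in an intermediate model, and by Lemma~\ref{splits} the next generic colouring is constant on none of them. Applying this to sets of the form $\fu(X)$ gives $\homh=\omega_2$.
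\end{proof}

\begin{cor}
It is consistent that the reaping number of the algebra $\wp(\mathbb Q)/\mathsf{scattered}$ is greater than $\max\{\mathfrak d,\mathfrak u\}$.
\end{cor}

\begin{proof}
Work in the model of Theorem~\ref{mainhom}. Given $\omega_1$ non-scattered sets, choose a crowded subset $S$ of each, and take a colouring that is constant on no nonempty intersection of any such $S$ with a cell. Both colour classes are dense in each $S$, so both meet $S$ in a crowded set.
\end{proof}

\section{$\parh$ in the iterated Mathias model}

We now regard $\fin$ as a group under symmetric difference, written $+$. The colourings that witness $\parh=\omega_1$ will be the characteristic functions of the following sets.\footnote{These sets are a case of the scattered subsets of groups studied in~\cite{bps}, a notion different from the topological one of Section 2. The argument for Lemma~\ref{small}(2) comes from the theory of thin-complete ideals~\cite{bl}.}

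\begin{defin}
A set $D\subseteq\fin$ is \textbf{small} if it contains no coset of an infinite subgroup.
\end{defin}

Smallness is a $\Pi^1_1$ property, so it is absolute. A small set contains no $\fu(X)$, since $\fu(X)$ contains the coset $x_0+\langle x_1,x_2,\ldots\rangle$.

\begin{lem}\label{small}
\
\begin{enumerate}
\item The small sets form a translation-invariant ideal that contains all finite sets.
\item Let $D_i$, $i<\omega$, be small. Suppose that all elements of $D_i$ have the same intersection with $i$, and that $D_i$ is disjoint from
\begin{equation*}
J_i=\{x+g\mid x\in D_0\cup\cdots\cup D_{i-1},\ g\subseteq i\}.
\end{equation*}
Then $\bigcup_iD_i$ is small.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), only closure under unions needs proof. Every infinite subgroup is isomorphic to $\fin$. So, by Hindman's theorem and the remark above, whenever an infinite coset is divided into two parts, one of the parts contains an infinite coset.

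For (2), suppose that $\bigcup_iD_i$ contains a coset $Z$ of an infinite subgroup $H$. Fix a nonempty $h\in H$ and a $k$ with $h\subseteq k$. Let $x\in Z$, say $x\in D_i$ and $x+h\in D_j$, and suppose that $i\geq k$. If $j=i$, then two elements of $D_i$ have different intersections with $i$. If $j<i$, then $x\in D_i\cap J_i$. If $j>i$, then $x+h\in D_j\cap J_j$. All three cases are impossible. So $Z\subseteq\bigcup_{i<k}D_i$, contradicting (1).
\end{proof}

Mathias forcing $\mathbb M$ consists of the pairs $(s,A)$ with $s$ finite, $A$ infinite and $\max(s)<\min(A)$, ordered as usual. We write $A/n$ for $\{a\in A\mid a>n\}$. We put $(s,B)\leq_n(s,A)$ if $B\subseteq A$ and $B$ contains the first $n$ elements of $A$. A \emph{pure} extension is a $\leq_0$-extension. Every statement is decided by a pure extension of any given condition.

Let $\mathbb M_\zeta$ be the countable support iteration of $\mathbb M$ of length $\zeta$. For a finite $F\subseteq\zeta$, we write $r\leq_{F,n}q$ if $r\leq q$ and $r\rest\xi\Vdash r(\xi)\leq_nq(\xi)$ for all $\xi\in F$. Given $\sigma:F\to\wp(n)$, the condition $q^\sigma$ is obtained from $q$ as follows. At each $\xi\in F$, if $q(\xi)=(s,\{a_0<a_1<\cdots\})$, replace it by
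\begin{equation*}
(s\cup\{a_i\mid i\in\sigma(\xi)\},\{a_i\mid i\geq n\}).
\end{equation*}
We need three standard facts (see~\cite[Sections 7 and 9]{baumgartner}).
\begin{enumerate}
\item[(M1)] If $q_{j+1}\leq_{F_j,j}q_j$, where the $F_j$ increase and cover the supports of all the $q_j$, then the $q_j$ have a common extension.
\item[(M2)] If $q$ forces $\mathring a$ to be in the ground model, then some $r\leq_{F,0}q$ forces $\mathring a$ into a countable set from the ground model.
\item[(M3)] The conditions $q^\sigma$ are predense below $q$. If $r\leq_{F,n}q$, then $r^\sigma\leq q^\sigma$. If $r\leq_{F,0}q^\sigma$, then there is a $q'\leq_{F,n}q$ with $(q')^\sigma\leq r$.
\end{enumerate}
For the last assertion, let $q'(\xi)$ be $q(\xi)$ unless $r\rest\xi$ is in the generic filter. In that case let it be $r(\xi)$, with the stem and the first $n$ elements of $q(\xi)$ restored when $\xi\in F$.

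Fix the ground model $V$. Let $\mathcal B$ be the Boolean algebra of subsets of $\fin$ that belong to $V$, and let $\mathcal I\subseteq\mathcal B$ be its ideal of small sets. In any extension of $V$, call an ultrafilter on $\mathcal B$ \emph{small} if it contains a member of $\mathcal I$. The following lemma lets us replace a name for a small ultrafilter by an actual one.

\begin{lem}\label{project}
In an extension of $V$, let $\mathring u$ be a name, in some forcing notion, for an ultrafilter on $\mathcal B$. Let $\mathcal R$ be a set of conditions such that, for every $Y\in\mathcal B$, each member of $\mathcal R$ has an extension in $\mathcal R$ deciding whether $Y\in\mathring u$. Suppose that a member of $\mathcal R$ forces some $D\in\mathcal I$ into $\mathring u$. Then there is a small ultrafilter $u'$ each of whose elements is forced into $\mathring u$ by a member of $\mathcal R$.
\end{lem}

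\begin{proof}
The sets $Y\in\mathcal B$ that no member of $\mathcal R$ forces into $\mathring u$ form an ideal, and $D$ is not in this ideal. Let $u'$ be an ultrafilter that contains $D$ and is disjoint from the ideal.
\end{proof}

We prove the following two statements by simultaneous induction on $\zeta<\omega_2$.
\begin{enumerate}
\item[$(\mathrm I_\zeta)$] Suppose that $q\in\mathbb M_\zeta$ forces $\mathring u$ to be a small ultrafilter, $F\subseteq\zeta$ is finite, and $i<\omega$. Then there are $r\leq_{F,0}q$ and $D\in\mathcal I$ such that $r\Vdash D\in\mathring u$ and all elements of $D$ have the same intersection with $i$.
\item[$(\mathrm S_\zeta)$] In every $\mathbb M_\zeta$-generic extension $V[G_\zeta]$, if $\mathring u$ is an $\mathbb M$-name for a small ultrafilter, then every condition of $\mathbb M$ has a pure extension forcing some $D\in\mathcal I$ into $\mathring u$.
\end{enumerate}

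\begin{lem}\label{stoi}
If $(\mathrm I_\xi)$ and $(\mathrm S_\xi)$ hold for all $\xi<\zeta$, then $(\mathrm I_\zeta)$ holds.
\end{lem}

\begin{proof}
If $F=\varnothing$, just extend $q$ to decide a suitable $D$. Otherwise let $\xi=\max(F)$, and argue below $q$.

In $V[G_{\xi+1}]$, apply Lemma~\ref{project} to all extensions of $q\rest[\xi+1,\zeta)$ in the remaining part of the iteration. This gives a small ultrafilter $u_1$, each of whose elements is forced into $\mathring u$ by one of these extensions. In $V[G_\xi]$, apply Lemma~\ref{project} to a name $\mathring u_1$ for it and to the pure extensions of $q(\xi)$. Its hypotheses hold by pure decision and $(\mathrm S_\xi)$. We get a small ultrafilter $u_0$, each of whose elements is forced into $\mathring u_1$ by a pure extension of $q(\xi)$.

By $(\mathrm I_\xi)$, there are $r_0\leq_{F\cap\xi,0}q\rest\xi$ and a $D\in\mathcal I$ of the required form such that $r_0\Vdash D\in\mathring u_0$. Appending a name for a suitable pure extension of $q(\xi)$, we obtain $r_1\leq_{F,0}q\rest(\xi+1)$ forcing $D\in\mathring u_1$. So $r_1$ forces that some extension $\mathring t$ of $q\rest[\xi+1,\zeta)$ forces $D\in\mathring u$. By (M2), we may assume that $\mathring t$ has only countably many possible values. Mixing these coordinate by coordinate gives a condition $r\leq_{F,0}q$ with countable support that forces $D\in\mathring u$.
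\end{proof}

\begin{lem}\label{itos}
$(\mathrm I_\zeta)$ implies $(\mathrm S_\zeta)$.
\end{lem}

\begin{proof}
Work in $V[G_\zeta]$ and fix $\mathring u$. Call a Mathias condition \emph{bad} if none of its pure extensions forces any $D\in\mathcal I$ into $\mathring u$. Pure extensions of bad conditions are bad. We must show that there are no bad conditions.

\smallskip
\emph{Claim. If $(t,B)$ is bad, then there is an infinite $B'\subseteq B$ such that $(t\cup\{n\},B'/n)$ is bad for all $n\in B'$.}
\smallskip

The lemma follows from the Claim by the method of Galvin and Prikry~\cite{gp}. Suppose that $(s,A_0)$ is bad. We choose $a_0<a_1<\cdots$ and $A_0\supseteq A_1\supseteq\cdots$ so that $(s\cup t,A_j)$ is bad for all $t\subseteq\{a_0,\ldots,a_{j-1}\}$. At step $j$, apply the Claim to these finitely many conditions in turn to get a single $B'\subseteq A_j$, and put $a_j=\min(B')$ and $A_{j+1}=B'/a_j$. Some extension $(s\cup t,B)$ of $(s,\{a_j\mid j<\omega\})$ forces a set $D\in\mathcal I$ into $\mathring u$. For large $j$, the condition $(s\cup t,B\cap A_j)$ then contradicts the badness of $(s\cup t,A_j)$.

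To prove the Claim, suppose that $(t,B)$ is a counterexample. Then:
\begin{itemize}
\item[$(*)$] For every infinite $B'\subseteq B$ and every $J\in\mathcal I$, there are $n\in B'$ and a small ultrafilter $u'$ with $J\notin u'$ such that each element of $u'$ is forced into $\mathring u$ by a pure extension of $(t\cup\{n\},B'/n)$.
\end{itemize}
Indeed, by pure decision and the badness of $(t,B)$, we can shrink $B'$ so that $(t,B')\Vdash J\notin\mathring u$. As the Claim fails, there is an $n\in B'$ for which $(t\cup\{n\},B'/n)$ is not bad. Now apply Lemma~\ref{project} to the pure extensions of this condition.

We return to $V$. Let $q_0\in\mathbb M_\zeta$ force that $(t,B)$ is bad and satisfies $(*)$; we use $t$, $B$ and $\mathring u$ also for names of these objects. We construct a sequence $q_{j+1}\leq_{F_j,j}q_j$, with the $F_j$ chosen by the usual bookkeeping so that (M1) applies. Stage $j$ has one step for each $\sigma:F_j\to\wp(j)$, and the steps of all the stages are numbered consecutively by $i<\omega$. Along the way we choose sets $D_i\in\mathcal I$ and $\mathbb M_\zeta$-names $\mathring n_i$, $\mathring u_i$, $\mathring B_i$, starting with $\mathring B_0=B$.

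Consider step $i$, belonging to stage $j$ and to the function $\sigma$, and let $q$ be the current condition. Define $J_i\in\mathcal I$ from $D_0,\ldots,D_{i-1}$ as in Lemma~\ref{small}. Let $\mathring n_i$ and $\mathring u_i$ name the objects that $(*)$ provides for $\mathring B_i$ and $J_i$. By $(\mathrm I_\zeta)$, there are $r\leq_{F_j,0}q^\sigma$ and $D_i\in\mathcal I$ such that $r\Vdash D_i\in\mathring u_i$ and all elements of $D_i$ have the same intersection with $i$. Since $J_i$ is forced out of $\mathring u_i$, we may take $D_i$ disjoint from $J_i$. By (M3), replace $q$ by some $q'\leq_{F_j,j}q$ with $(q')^\sigma\leq r$. Finally, let $\mathring B_{i+1}$ name an infinite subset of $\mathring B_i/\mathring n_i$ such that $q_0$ forces
\begin{equation}\label{step}
\text{if } D_i\in\mathring u_i,\text{ then }(t\cup\{\mathring n_i\},\mathring B_{i+1})\Vdash_{\mathbb M}D_i\in\mathring u.
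\end{equation}
This is possible by the choice of $\mathring u_i$. The condition reached at the end of stage $j$ is $q_{j+1}$.

The construction takes place in $V$, so Lemma~\ref{small} gives $D=\bigcup_iD_i\in\mathcal I$. By (M3), $q_{j+1}$ forces that $D_i\in\mathring u_i$ for some step $i$ of stage $j$. Take a generic filter containing a common extension of the $q_j$. In the resulting model,
\begin{equation*}
B^*=\{n_i\mid D_i\in u_i\}
\end{equation*}
is an infinite subset of $B$, and $B^*/n_i\subseteq B_{i+1}$ for all $i$. By \eqref{step}, each condition $(t\cup\{n\},B^*/n)$ with $n\in B^*$ forces $D\in\mathring u$. These conditions are predense below $(t,B^*)$. So $(t,B^*)\Vdash D\in\mathring u$, contradicting the badness of $(t,B)$.
\end{proof}

The iterated Mathias model is the extension of a model of $\ch$ by $\mathbb M_{\omega_2}$. It satisfies $\mathfrak h=\mathfrak c=\omega_2$ (see~\cite[Section 11]{handbook}).

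\begin{thm}\label{mainpar}
In the iterated Mathias model, every infinite subset of $\fin$ has infinite intersection with a small set from the ground model. Consequently, in this model,
\begin{equation*}
\parh=\omega_1\qquad\text{and}\qquad\parr=\mathfrak h=\omega_2.
\end{equation*}
\end{thm}

\begin{proof}
By Lemmas~\ref{stoi} and~\ref{itos}, $(\mathrm S_\zeta)$ holds for all $\zeta<\omega_2$. Let $\langle x_n\mid n<\omega\rangle$ be an injective sequence in $\fin$. It belongs to $V[G_\zeta]$ for some $\zeta<\omega_2$. There, let $\mathring u$ be an $\mathbb M$-name for the principal ultrafilter at $x_n$, where $n$ is the least element of the Mathias real. This ultrafilter is small. By $(\mathrm S_\zeta)$, some $(\varnothing,A)$ forces a set $D\in\mathcal I$ into $\mathring u$. Then $x_n\in D$ for all $n\in A$, which proves the first assertion.

By $\ch$ in $V$, the ideal $\mathcal I$ has size $\omega_1$. Given a block sequence $X$, choose $D\in\mathcal I$ containing infinitely many of its blocks. If $X$ were almost homogeneous for the characteristic function of $D$, then $D$ would contain $\fu(X')$ for a cofinite $X'\subseteq X$. This is impossible, since $D$ is still small in the extension. Hence $\parh\leq\omega_1$. Countably many colourings have a common almost homogeneous block sequence, by Hindman's theorem and diagonalization, so $\parh=\omega_1$. Finally, $\parr=\min\{\mathfrak b,\mathfrak s\}\geq\mathfrak h=\omega_2$.
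\end{proof}

Together, the two sections answer the question from the introduction.

\begin{cor}
If $\zfc$ is consistent, then each of the statements $\homh=\homr$ and $\parh=\parr$ is independent of $\zfc$.
\end{cor}

\begin{proof}
Both hold under $\ch$. The first fails in the model of Theorem~\ref{mainhom}, and the second fails in the model of Theorem~\ref{mainpar}.
\end{proof}

\end{document}
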